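\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\vp}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Xoo}{X_{00}}
\newcommand{\tn}{|\!|\!|}

\title[Trees, martingales and extension of operators]
{Trees, Martingales and the Extension of Operators from Subspaces of $\ell_1$}
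\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subspaces $E$ of $\ell_1$ from which every operator into a $C(K)$-space
extends to $\ell_1$ are characterized by an intrinsic property of
$X=\ell_1/E$. After a blocking, each martingale which runs through an
exhausting sequence of finite dimensional subspaces of $X$ must split in an
absolutely summable way. Johnson and Zippin proved that weak$^*$ closed
subspaces of $\ell_1$ have the extension property, and Kalton proved the
converse, up to an automorphism of $\ell_1$, when $X$ has an unconditional FDD.
We show that the converse is false in general. The quotient $X$ can be an
$\cL_\infty$-space. It can also be a separable dual which does not embed into
the dual of any subspace of $c_0$.
\end{abstract}
\maketitle

\section{Introduction}

Extension problems for operators often come down to a choice that has to be
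made continuously. An operator from $E$ into $C(K)$ is a weak$^*$ continuous
family of functionals on $E$. The Hahn--Banach theorem extends each of them to
any larger space, and the whole difficulty is to keep the family continuous.
The values on a given finite dimensional subspace have to be settled while the
point of $K$ is known only approximately, and they cannot be revised when
better information arrives. One is therefore playing a game on a tree. We
analyze this game for subspaces of $\ell_1$.

Say that $E\subset\ell_1$ has the {\em extension property\/} if every operator
from $E$ into a $C(K)$-space extends to $\ell_1$. This depends only on the
isomorphism type of $X=\ell_1/E$, and it means that all twisted sums of $C(K)$
and $X$ are trivial. W.B.~Johnson and M.~Zippin \cite{JZ} proved that the
weak$^*$ closed subspaces of $\ell_1=c_0^*$ have the extension property. In
other words $X$ may be the dual of any subspace of $c_0$. This left the problem
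of describing all such $X$, and in particular of deciding whether there are any
others. N.J.~Kalton \cite{K} proved that $X$ must have the Schur property. He
also proved that if $X$ has an unconditional FDD, then some automorphism of
$\ell_1$ makes $E$ weak$^*$ closed. Parallel results for operators into
$C(\omega^\omega)$ were obtained in \cite{CCKY}, again with a converse under
the assumption of an unconditional FDD. We refer to \cite{Z} for the
background. To our knowledge neither the description nor the converse has been
settled without unconditionality.

Both are settled here. Let $(F_n)$ be an increasing sequence of finite
dimensional subspaces of $X$ with dense union. By Theorem~\ref{T1}, $E$ has the
extension property if and only if, for some $C$ and after passing to a
subsequence of $(F_n)$, the following holds. Every finite martingale $(M_n)$
with $M_0=0$ and $M_n\in F_n$ can be written as $M_N=\sum_ny_n$, where $y_n$
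takes values in $F_{n+1}$, has conditional mean zero at time $n-1$, and
$\sum\E\|y_n\|\le C\,\E\|M_N\|$. In Theorem~\ref{T2} we use this criterion to
produce subspaces with the extension property which no automorphism of $\ell_1$
makes weak$^*$ closed. In one example $X$ is an $\cL_\infty$-space, and in the
other it is a separable dual.

The language of games is taken from E.~Odell and Th.~Schlumprecht \cite{OS}. They read a
hypothesis on all trees in a space as a winning strategy in a game, and they
replace the strategy by one blocking of a coordinate system, at the price of
skipping a block at each step. A blocking also appears in section~3, where a skipped
block accounts for the index $n+1$ above. There we use Zippin's
description of extensions by weak$^*$ continuous selections (see \cite{Z}).
Trees of finite height were used for $C(\omega^\omega)$ in \cite{CCKY}.

The building blocks of the examples in section~4 are the amalgams of
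J.~Bourgain and G.~Pisier \cite{BP}. The contraction built into these amalgams
was used by J.M.F.~Castillo and J.~Su\'arez \cite{CS} to extend operators from
a space to its Bourgain--Pisier superspace, and this is the closest precedent
for Lemma~\ref{L3}. In section~5 we compare our criterion with the game of
\cite{OS}. The extension property forces Player~I to win that game for the unit
vector basis of $\ell_1$. This condition on branches is not sufficient, since
$X$ cannot be Lindenstrauss' subspace of $\ell_1$. Section~2 sets up the
notation.

\section{Trees and martingales in a Banach space $X$}

Banach spaces are real, and $X$ is separable and infinite dimensional. The
Cantor set is denoted by $\Delta$. We begin with a known observation.

\begin{prop}\label{P1}
The following are equivalent.
\begin{enumerate}
\item[a)] For some surjective operator $q:\ell_1\to X$, every operator from
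$\ker q$ into $C(\Delta)$ extends to $\ell_1$.
\item[b)] For every surjective operator $q:\ell_1\to X$, the subspace $\ker q$
has the extension property.
\end{enumerate}
\end{prop}

\begin{proof}
Let a) hold for $q'$ and let $q$ be another surjection. The lifting property of
$\ell_1$ gives operators $U,V$ on $\ell_1$ with $q'U=q$ and $qV=q'$. Given
$T:\ker q\to C(\Delta)$, let $S:\ell_1\to C(\Delta)$ extend $TV|_{\ker q'}$.
Then $T(\Id-VU)+SU$ extends $T$.

An operator from $\ker q$ into an arbitrary $C(K)$ takes its values in a
separable subalgebra $C(K')$. By Milutin's theorem $C(K')$ is isomorphic to a
complemented subspace of $C(\Delta)$, and b) follows.
\end{proof}

We say that $X$ has {\em property $(\cE)$\/} if these conditions hold.

\begin{defin}
A {\em filtration\/} of $X$ is a sequence
$\{0\}=F_0\subset F_1\subset F_2\subset\cdots$ of finite dimensional subspaces
whose union $\Xoo$ is dense in $X$. A {\em blocking\/} of $(F_n)$ is a
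subsequence $(F_{n_i})_{i\ge0}$ with $n_0=0$.
\end{defin}

We write $\Xoo'$ for the algebraic dual of $\Xoo$. For $\phi\in\Xoo'$ put
$\|\phi\|_{F_n}=\sup\{|\phi(x)|:x\in B_{F_n}\}$ and
$\|\phi\|=\sup_n\|\phi\|_{F_n}$. If $\|\phi\|<\infty$ we regard $\phi$ as an
element of $X^*$.

\begin{lem}\label{L1}
Let $(F_n)$ be a filtration of $X$. There are a surjection $q:\ell_1\to X$ with
$\|q\|\le1$ and integers $0=k_0<k_1<\cdots$ so that
\begin{equation}\label{E1}
q(\ell_1^{k_n})=F_n\quad\text{and}\quad B_{F_n}\subset q(2B_{\ell_1^{k_n}})
\quad\text{for all }n.
\end{equation}
If $E=\ker q$ and $E_n=E\cap\ell_1^{k_n}$, then $\bigcup_nE_n$ is dense in $E$.
\end{lem}

\begin{proof}
Let $(qe_j)_{k_{n-1}<j\le k_n}$ be a $\frac12$-net in $B_{F_n}$. Successive
approximation gives \eqref{E1}, and it follows that $q$ is onto. If $z\in E$
and $z_n$ is the truncation of $z$ to $\ell_1^{k_n}$, then $qz_n\to0$. By
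\eqref{E1} we can subtract from $z_n$ a vector of norm at most $2\|qz_n\|$ so
as to land in $E_n$.
\end{proof}

A {\em tree on a set\/} $\Omega$ is a sequence $(\cP_n)_{n\ge0}$ of partitions
of $\Omega$, each refining the preceding one. The members of $\cP_n$ are the
{\em nodes of level\/} $n$. Every $\omega\in\Omega$ determines a {\em branch},
namely the nodes which contain it.

Given a filtration $(F_n)$ and $\lambda>0$, consider the following game. In
round $n\ge1$,
\begin{align*}
&\text{Player II names a nonempty set $A_n\subset\Xoo'$, contained in his last
set,}\\
&\qquad\text{whose diameter for $\|\cdot\|_{F_{n+1}}$ is at most $1$;}\\
&\text{Player I names a functional $\psi_n\in F_n^*$ which extends her last
one.}
\end{align*}
Player~I loses as soon as $\|\phi-\psi_n\|_{F_n}>\lambda$ for some
$\phi\in A_n$. Thus she receives rough information one block ahead of the block
on which she has to commit herself. A winning strategy for her can be run along
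all branches of a tree at once. We take the outcome as our formal definition.

\begin{defin}
$(F_n)$ satisfies $(\mathrm W_\lambda)$ if the following holds. Let $(\cP_n)$
be a tree on a set $\Omega$, and let $\phi:\Omega\to\Xoo'$ satisfy
\begin{equation}\label{E2}
\|\phi(\omega)-\phi(\omega')\|_{F_{n+1}}\le1
\quad\text{whenever }n\ge1\text{ and }\omega,\omega'\in A\in\cP_{n-1}.
\end{equation}
Then there is $\psi:\Omega\to\Xoo'$ so that
$\|\phi(\omega)-\psi(\omega)\|\le\lambda$ for all $\omega$, and
\begin{equation}\label{E3}
\psi(\omega)|_{F_n}=\psi(\omega')|_{F_n}
\quad\text{whenever }n\ge1\text{ and }\omega,\omega'\in A\in\cP_{n-1}.
\end{equation}
\end{defin}

Now let $\Omega$ be a finite probability space whose points have positive
mass. Let $(\cP_n)$ be a tree on $\Omega$ in which $\cP_N$ consists of the
singletons, and let $\E_n$ be the conditional expectation with respect to
$\cP_n$. An {\em $(F_n)$-martingale of length\/} $N$ is a function
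$M:\Omega\to F_N$ so that $\E_nM$ takes values in $F_n$ for $0\le n\le N$. In
particular $\E_0M=0$.

\begin{defin}
$(F_n)$ satisfies $(\mathrm M_C)$ if for every $N$ and every $(F_n)$-martingale
$M$ of length $N$ there are functions $y_n:\Omega\to F_{n+1}$ with
\begin{equation}\label{E4}
M=\sum_{n=1}^Ny_n,\qquad \E_{n-1}y_n=0,\qquad
\sum_{n=1}^N\E\|y_n\|\le C\,\E\|M\|.
\end{equation}
\end{defin}

\begin{remark}
The martingale differences of $M$ satisfy the first two conditions in
\eqref{E4}, but they need not satisfy the third, even on the real line. The
point is that $y_n$ may depend on the future. For instance, let
$X=(\sum G_n)_{\ell_1}$ with $\dim G_n<\infty$, and let
$F_n=G_1\oplus\cdots\oplus G_n$. Then $(\mathrm M_1)$ holds, with $y_n$ the
$n$-th coordinate of $M$.
\end{remark}

\begin{lem}\label{L2}
If $(F_n)$ satisfies $(\mathrm M_C)$, then so does every blocking $(F_{n_i})$.
\end{lem}

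\begin{proof}
Let $M$ be an $(F_{n_i})$-martingale of length $N$ for the tree $(\cP_i)$. Put
$\cP'_n=\cP_i$ for $n_i\le n<n_{i+1}$. For this tree $M$ is an
$(F_n)$-martingale of length $n_N$. Decompose it as $\sum y_n'$, and let
$y_i=\sum_{n_{i-1}<n\le n_i}y_n'$. Then $y_i$ takes values in
$F_{n_i+1}\subset F_{n_{i+1}}$, and $\E_{i-1}y_i=0$.
\end{proof}

\section{A blocking criterion for the extension property}

We now show that property $(\cE)$, which concerns all operators into all
$C(K)$-spaces, can be read off from one blocking of any given filtration.

\begin{thm}\label{T1}
Let $(F_n)$ be a filtration of $X$. The following are equivalent.
\begin{enumerate}
\item[a)] $X$ has property $(\cE)$.
\item[b)] Some blocking of $(F_n)$ satisfies $(\mathrm W_\lambda)$ for some
$\lambda<\infty$.
\item[c)] Some blocking of $(F_n)$ satisfies $(\mathrm M_C)$ for some
$C<\infty$.
\end{enumerate}
\end{thm}

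\begin{remark}
It follows that b) and c) do not depend on the filtration. Condition c) refers
only to finitely many vectors of $X$ at a time. No approximation property is
assumed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
a)$\Rightarrow$b). Take $q$, $(k_n)$, $E$ and $(E_n)$ from Lemma~\ref{L1}. Give
$B_{E^*}$ the weak$^*$ topology, and extend the canonical isometry
$E\to C(B_{E^*})$ to an operator $S$ on $\ell_1$. For $f\in B_{E^*}$ define
$s(f)\in\ell_1^*$ by $s(f)(z)=(Sz)(f)$. The map $s$ is weak$^*$ continuous,
$\|s(f)\|\le\|S\|$, and $s(f)|_E=f$. Since $B_{E^*}$ is compact and
$\bigcup E_n$ is dense in $E$, for all $n$ and $\delta>0$ there is $n'>n$ so
that for $f,f'\in B_{E^*}$,
\begin{equation}\label{E5}
f|_{E_{n'}}=f'|_{E_{n'}}\quad\Longrightarrow\quad
\big\|(s(f)-s(f'))|_{\ell_1^{k_n}}\big\|\le\delta .
\end{equation}
Indeed, otherwise we would find two sequences in $B_{E^*}$ with a common limit
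along which $s(\cdot)|_{\ell_1^{k_n}}$ has different limits.

We choose the blocking recursively, starting with $n_0=0$ and $n_1=1$. Given
$n_i$, let $P_i$ be a bounded projection of $X$ onto $F_{n_i}$, and put
\[
Q_i=P_i(\Id-Q_1-\cdots-Q_{i-1}),\qquad
\delta_i=\frac{2^{-i-1}}{1+\|Q_i\|}.
\]
Then let $n_{i+1}$ be the number $n'$ which \eqref{E5} gives for $n=n_i$ and
$\delta=\delta_i$. Write $G_i=F_{n_i}$. By induction $Q_1+\cdots+Q_i$ is a
projection of $X$ onto $G_i$, and $Q_l$ vanishes on $G_i$ for $l>i$.

Let $(\cP_i)$ be a tree on $\Omega$, and let $\phi$ satisfy \eqref{E2} with
respect to $(G_i)$. Select one point in each node. For $\omega\in\Omega$ and
$i\ge1$, let $\omega^i$ be the selected point of the node of level $i-1$ which
contains $\omega$. For $j\in\N$ let $i(j)$ be the least $i\ge1$ with
$j\le k_{n_{i+1}}$. Define linear functionals $h(\omega)$ and $\theta(\omega)$
on $c_{00}$ by
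\[
h(\omega)(e_j)=\phi(\omega^{i(j)})(qe_j),\qquad
\theta(\omega)=\phi(\omega)\circ q-h(\omega).
\]
Since $qe_j\in B_{G_{i(j)+1}}$, \eqref{E2} shows that $\theta(\omega)$ extends
to an element of $B_{\ell_1^*}$. Put $f(\omega)=\theta(\omega)|_E$. The
functional $\theta(\omega)-s(f(\omega))$ vanishes on $E$, so it equals
$u(\omega)\circ q$ for some $u(\omega)\in X^*$. By \eqref{E1},
$\|u(\omega)\|\le2(1+\|S\|)$. Setting $\psi_0=\phi-u$ we have, on $c_{00}$,
\begin{equation}\label{E6}
\psi_0(\omega)\circ q=h(\omega)+s(f(\omega)).
\end{equation}

Suppose that $\omega$ and $\omega'$ lie in one node of level $i-1$. Then
$h(\omega)$ and $h(\omega')$ agree on $\ell_1^{k_{n_{i+1}}}$. As
$f(\cdot)=-h(\cdot)$ on $E\cap c_{00}$, the functionals $f(\omega)$ and
$f(\omega')$ agree on $E_{n_{i+1}}$. From \eqref{E5}, \eqref{E6} and \eqref{E1}
we obtain
\begin{equation}\label{E7}
\|\psi_0(\omega)-\psi_0(\omega')\|_{G_i}\le2\delta_i .
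\end{equation}

It remains to remove this error. Define
\[
\psi(\omega)(x)=\sum_{i=1}^\infty\psi_0(\omega^i)(Q_ix),\qquad x\in\Xoo .
\]
For $x\in G_i$ only the first $i$ terms can be nonzero, and they depend only on
the node of level $i-1$ which contains $\omega$. Thus $\psi$ satisfies
\eqref{E3}. By \eqref{E7},
$\|\psi(\omega)-\psi_0(\omega)\|\le\sum_i2\delta_i\|Q_i\|\le1$. Hence $(G_i)$
satisfies $(\mathrm W_\lambda)$ with $\lambda=3+2\|S\|$.

\medskip
b)$\Rightarrow$c). After relabeling, assume that $(F_n)$ satisfies
$(\mathrm W_\lambda)$. Let $M$ be an $(F_n)$-martingale of length $N$. Let
$V_n$ be the space of all $y:\Omega\to F_{n+1}$ with $\E_{n-1}y=0$. On the
finite dimensional space $V=V_1+\cdots+V_N$ consider the norm
\[
\tn y\tn=\min\Big\{\sum_{n=1}^N\E\|y_n\|:\ y=\sum_{n=1}^Ny_n,\
y_n\in V_n\Big\}.
\]
The differences $d_n=\E_nM-\E_{n-1}M$ belong to $V_n$, so $M\in V$. Take a
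functional on $V$ of norm at most one whose value at $M$ is $\tn M\tn$. It can
be written as $y\mapsto\E\,\phi(y)$ with $\phi:\Omega\to\Xoo'$.

Let $n\le N$, $\omega,\omega'\in A\in\cP_{n-1}$ and $x\in B_{F_{n+1}}$. The
function
\[
y=\Big(\frac{1_{\{\omega\}}}{\Prob(\omega)}
-\frac{1_{\{\omega'\}}}{\Prob(\omega')}\Big)x
\]
lies in $V_n$, and $\E\|y\|\le2$. Hence
$|\phi(\omega)(x)-\phi(\omega')(x)|\le2$. The nodes of level $N$ and higher are
singletons, so $\phi/2$ satisfies \eqref{E2}. We obtain $\psi$ satisfying
\eqref{E3} with $\|\phi(\omega)-\psi(\omega)\|\le2\lambda$ for all $\omega$.
Since $d_n$ takes values in $F_n$ and $\E_{n-1}d_n=0$, we have
$\E\,\psi(d_n)=0$. Therefore
\[
\tn M\tn=\E\,(\phi-\psi)(M)\le2\lambda\,\E\|M\|,
\]
which is $(\mathrm M_{2\lambda})$.

\medskip
c)$\Rightarrow$a). After relabeling, assume that $(F_n)$ satisfies
$(\mathrm M_C)$, and apply Lemma~\ref{L1} to this filtration. Let
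$T:E\to C(\Delta)$ with $\|T\|\le1$. For each $\omega\in\Delta$ choose an
extension $\tau(\omega)\in B_{\ell_1^*}$ of the functional
$z\mapsto(Tz)(\omega)$. Choose a linear map $\sigma:\Xoo\to c_{00}$ with
$q\sigma=\Id$ and $\sigma(F_n)\subset\ell_1^{k_n}$ for all $n$. Put
$\phi(\omega)=\tau(\omega)\circ\sigma$. For $z\in c_{00}$ we then have
\begin{equation}\label{E8}
\tau(\omega)(z)=\phi(\omega)(qz)+\big(T(z-\sigma qz)\big)(\omega).
\end{equation}

The functions $T(z-\sigma qz)$ with $z\in2B_{\ell_1^{k_{n+1}}}$ form a compact
subset of $C(\Delta)$. So there is a tree $(\cP_n)$ on $\Delta$, consisting of
finite clopen partitions, such that these functions oscillate by at most $1$ on
each member of $\cP_{n-1}$. By \eqref{E1} and \eqref{E8},
\begin{equation}\label{E9}
\|\phi(\omega)-\phi(\omega')\|_{F_{n+1}}\le5
\quad\text{whenever }\omega,\omega'\in A\in\cP_{n-1}.
\end{equation}

\begin{claim}
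There is a map $u:\Delta\to5C\,B_{X^*}$ so that, for all $n\ge1$,
$(\phi-u)|_{F_n}$ is constant on each member of $\cP_{n-1}$.
\end{claim}

The set of all maps from $\Delta$ into $5C\,B_{X^*}$ is compact for pointwise
weak$^*$ convergence. It is therefore enough to meet these requirements for
$n\le N$ and on a finite set $\Omega\subset\Delta$. Give $\Omega$ the uniform
probability, the traces of $\cP_0,\dots,\cP_{N-1}$, and the singletons from
level $N$ on. Let $\cA$ be the space of all $\psi:\Omega\to F_N^*$ which
satisfy \eqref{E3} for $n\le N$.

Suppose that $M:\Omega\to F_N$ and that $\E\,\psi(M)=0$ for all $\psi\in\cA$.
If $0\le n<N$, $A$ is a node of level $n$, and $g\in F_N^*$ vanishes on $F_n$,
then $1_Ag\in\cA$. It follows that $\E_nM$ takes values in $F_n$, so $M$ is an
$(F_n)$-martingale. Write $M=\sum y_n$ as in \eqref{E4}. Since
$\E_{n-1}y_n=0$, \eqref{E9} gives $\E\,\phi(y_n)\le5\,\E\|y_n\|$. Thus
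\[
\E\,\phi(M)\le5C\,\E\|M\|.
\]
By duality some $\psi\in\cA$ satisfies
$\|\phi(\omega)-\psi(\omega)\|_{F_N}\le5C$ for all $\omega\in\Omega$. Let
$u(\omega)$ be a Hahn--Banach extension of $\phi(\omega)|_{F_N}-\psi(\omega)$.
This proves the claim.

Finally define
\[
(\tilde Tz)(\omega)=\tau(\omega)(z)-u(\omega)(qz),\qquad
z\in\ell_1,\ \omega\in\Delta .
\]
Then $|(\tilde Tz)(\omega)|\le(1+5C)\|z\|$, and $\tilde Tz=Tz$ for $z\in E$. By
\eqref{E8} and the claim, $\tilde Tz$ is continuous when $z\in c_{00}$, and
hence for all $z\in\ell_1$. By Proposition~\ref{P1}, $X$ has property $(\cE)$.
\end{proof}

\section{Subspaces of $\ell_1$ which cannot be made weak$^*$ closed}

In this section Theorem~\ref{T1} is applied to the converse of the
Johnson--Zippin theorem.

\begin{thm}\label{T2}
There are separable spaces $X$ with property $(\cE)$ of each of the following
kinds.
\begin{enumerate}
\item[a)] $X$ is an infinite dimensional $\cL_\infty$-space, and so does not
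embed into any separable dual.
\item[b)] $X$ is a dual space which does not embed into the dual of any
subspace of $c_0$.
\end{enumerate}
In either case the kernel $E$ of a quotient map from $\ell_1$ onto $X$ has the
extension property, and no automorphism of $\ell_1$ maps $E$ onto a
$\sigma(\ell_1,c_0)$-closed subspace.
\end{thm}

We first comment on the two parts.

\begin{remark}
A separable $\cL_\infty$-space has a basis \cite{JRZ}. Thus a) shows that the
unconditional FDD in Kalton's theorem cannot be replaced by a basis. The same
holds for the converse in \cite{CCKY}, whose conclusion also makes $X$ a
separable dual. The subspace $E$ in a) is not weak$^*$ closed for any predual
of $\ell_1$. One might hope that the converse survives when $X$ is assumed to
be a dual space. Part b) rules this out.
\end{remark}

The following lemma is our way of checking $(\mathrm M_C)$.

\begin{lem}\label{L3}
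Let $(F_n)$ be a filtration of $X$. Assume that for each $n\ge1$ there are a
subspace $H_n\subset F_n$ and a norm $|\cdot|$ on $H_n$ so that
\begin{enumerate}
\item[(i)] $\|b\|\le|b|$ for $b\in H_n$,
\item[(ii)] $\|b\|\le\frac12|b|$ for $b\in H_n\cap F_{n-1}$,
\item[(iii)] every $z\in F_n$ can be written as $z=x+b$ with $x\in F_{n-1}$,
$b\in H_n$ and $\|x\|+|b|\le\|z\|$.
\end{enumerate}
Then $(F_n)$ satisfies $(\mathrm M_3)$.
\end{lem}

\begin{proof}
We use induction on the length $N$ of the martingale $M$. If $N=0$ then $M=0$.
For $N\ge1$ write $M=x+b$ at each point of $\Omega$ according to (iii), and let
$\beta=\E|b|$. The function
\[
\bar b=\E_{N-1}b=\E_{N-1}M-\E_{N-1}x
\]
takes values in $H_N\cap F_{N-1}$. By (ii), $\E\|\bar b\|\le\beta/2$. Put
$y_N=b-\bar b$ and $M'=x+\bar b$. Then $\E_{N-1}y_N=0$ and
\[
\E\|y_N\|\le\tfrac32\beta,\qquad \E\|M'\|\le\E\|M\|-\tfrac12\beta .
\]
Moreover $M'$ takes values in $F_{N-1}$, and $\E_nM'=\E_nM$ for $n\le N-1$. So
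$M'$ is a martingale of length $N-1$, once the partitions from level $N-1$ on
are replaced by the singletons. By induction $M'=\sum_{n<N}y_n$ as in
\eqref{E4}, with $\sum_{n<N}\E\|y_n\|\le3\,\E\|M\|-\frac32\beta$.
\end{proof}

Following \cite{BP}, we define finite dimensional spaces
$\{0\}=Z_0\subsetneq Z_1\subsetneq\cdots$. Given $Z_{k-1}$, identify it
linearly with a proper subspace of some $\ell_\infty^{d_k}$ in such a way that
the supremum norm $|\cdot|_k$ satisfies
\begin{equation}\label{E10}
2\|x\|\le|x|_k\le3\|x\|,\qquad x\in Z_{k-1}.
\end{equation}
Let $Z_k$ be $\ell_\infty^{d_k}$ with the new norm
\begin{equation}\label{E11}
\|z\|=\min\{\|x\|+|z-x|_k:\ x\in Z_{k-1}\}.
\end{equation}
By \eqref{E10} this norm extends the norm of $Z_{k-1}$, and
\begin{equation}\label{E12}
\tfrac13|z|_k\le\|z\|\le|z|_k,\qquad z\in Z_k .
\end{equation}

We glue copies of these spaces along a tree. Let $T$ be a nonempty countable
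set of finite sequences which is closed under initial segments. We write $|t|$
for the length of $t$, and $t^-$ for the predecessor of $t\ne\emptyset$. Put
\[
\Lambda_T=\Big(\sum_{t\in T}Z_{|t|}\Big)_{\ell_1}.
\]
For $z\in Z_{|t|}$ let $z^t\in\Lambda_T$ have $z$ in the coordinate $t$ and $0$
elsewhere. Let $R_T$ be the closed span of the vectors $z^t-z^{t^-}$, where
$t\ne\emptyset$ and $z\in Z_{|t|-1}$. Define
\[
X_T=\Lambda_T/R_T ,
\]
and keep the notation $z^t$ for the class of $z^t$ in $X_T$.

The dual of $X_T$ is the space, with the supremum norm, of all bounded families
$(f_t)_{t\in T}$ with $f_t\in Z_{|t|}^*$ which are {\em coherent}, meaning that
$f_t$ extends $f_{t^-}$. Let $S\subset T$ be closed under initial segments. By
the Hahn--Banach theorem, a coherent family on $S$ extends to one on $T$ with
the same bound. Hence $X_S$ is isometrically a subspace of $X_T$. Taking for
$S$ the initial segments of $t$, we see that $z\mapsto z^t$ is an isometry of
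$Z_{|t|}$ into $X_T$.

\begin{lem}\label{L4}
If $T$ is infinite, then $X_T$ has property $(\cE)$.
\end{lem}

\begin{proof}
List $T$ as $t_0=\emptyset,t_1,t_2,\dots$, with each sequence after its
predecessor. Let $S_n=\{t_0,\dots,t_n\}$ and $F_n=X_{S_n}$. This is a
filtration of $X_T$. Fix $n\ge1$ and write $t=t_n$ and $k=|t|$. Let
$H_n=\{z^t:z\in Z_k\}$, with $|z^t|=|z|_k$. We check the conditions of
Lemma~\ref{L3}.

Condition (i) follows from \eqref{E12}. If $z\in Z_k\setminus Z_{k-1}$, choose
$f\in Z_k^*$ vanishing on $Z_{k-1}$ with $f(z)\neq0$. The family which equals
$f$ at $t$ and $0$ on $S_{n-1}$ is coherent on $S_n$, so $z^t\notin F_{n-1}$.
Thus (ii) follows from \eqref{E10}.

An element of $F_n$ has a representative of the same norm in $\Lambda_{S_n}$.
Split the coordinate $t$ of this representative as $x+b$, with $x\in Z_{k-1}$
attaining the minimum in \eqref{E11}. Since $x^t=x^{t^-}\in F_{n-1}$, this
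gives (iii). Lemma~\ref{L3} and Theorem~\ref{T1} now apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
a) Let $T$ consist of the initial segments of one infinite sequence. Then
$X=X_T$ is the completion of $\bigcup Z_k$. It has property $(\cE)$ by
Lemma~\ref{L4}, and it is an $\cL_\infty$-space by \eqref{E12}.

We recall the known reason why $X$ does not embed into a separable dual $Y^*$.
The bidual $X^{**}$ is injective \cite{LR}, and so it is complemented in some
$\ell_\infty(\Gamma)$. An embedding $X\to Y^*$ would extend to $X^{**}$ and
then to $\ell_\infty(\Gamma)$. By Grothendieck's theorem every operator from
$\ell_\infty(\Gamma)$ into a separable space is weakly compact. So $X$ would be
a reflexive complemented subspace of $\ell_\infty(\Gamma)$. By the
Dunford--Pettis property it would be finite dimensional.

\medskip
b) Let $\overline{\N}=\N\cup\{\infty\}$ be the one point compactification of
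$\N$. Let $T$ consist of $\emptyset$ and the members of the countable compact
spaces
\[
K_{n,k}=\{(n,m_1,\dots,m_k):\ m_1,\dots,m_k\in\overline{\N}\},
\qquad n\in\N,\ 0\le k\le n .
\]
By Lemma~\ref{L4}, $X=X_T$ has property $(\cE)$.

We first show that $X$ is a dual space. The space $\Lambda_T$ is the dual of
\[
W=\Big(\sum_{n,k}C(K_{n,k};Z_{k+1}^*)\Big)_{c_0}.
\]
Let $Y$ be the subspace of coherent families in $W$. Clearly
$R_T\subset Y^\perp$. Let $f=(f_t)$ be any bounded coherent family, and let
$m\in\N$. For $t=(n,m_1,\dots,m_k)$ let $r_m(t)$ be obtained by replacing every
$m_i>m$ by $\infty$. Put $f_t^{(m)}=f_{r_m(t)}$ if $n\le m$, and $f_t^{(m)}=0$
otherwise. Then $f^{(m)}\in Y$ and $\|f^{(m)}\|\le\|f\|$. For each $t$ we have
$f^{(m)}_t=f_t$ when $m$ is large. By dominated convergence $f$ vanishes on
$Y^\perp$. Hence $R_T=Y^\perp$, and $X=Y^*$.

Now let $G$ be a subspace of $c_0$, and fix a free ultrafilter $\cU$ on $\N$.
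If $(v_m)$ is a bounded sequence in $G^*$ with weak$^*$ limit $v$ along $\cU$,
then
\begin{equation}\label{E13}
\lim_\cU\|v_m\|\ge\|v\|+\lim_\cU\|v_m-v\| .
\end{equation}
To see this, take Hahn--Banach extensions $\tilde v_m\in\ell_1$ of the $v_m$.
Their weak$^*$ limit $\tilde v$ extends $v$, and in $\ell_1$ we have
$\lim_\cU\|\tilde v_m\|=\|\tilde v\|+\lim_\cU\|\tilde v_m-\tilde v\|$.

Suppose that $U:X\to G^*$ is linear and $\|x\|\le\|Ux\|\le C\|x\|$ for all $x$.
Fix $n\in\N$ and put $Z=Z_{n+1}$. For every $t\in T$ with first entry $n$ we
define an operator $U_t:Z\to G^*$, working down from the longest sequences. If
$t\in K_{n,n}$, let $U_tz=U(z^t)$. Otherwise let $U_tz$ be the weak$^*$ limit
along $\cU$ of $U_{(t,m)}z$, $m\in\N$. Then $\|U_t\|\le C$, and $U_tz=U(z^t)$
whenever $z\in Z_{|t|}$.

Let $t\in K_{n,k}$ with $k<n$. Choose $z\in Z_{|t|+1}$ and $f\in Z_{|t|+1}^*$,
both of norm one, so that $f(z)=1$ and $f$ vanishes on $Z_{|t|}$. For $m\ne m'$
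there is a coherent family of norm one which equals $f$ at $(t,m)$ and $0$ at
$(t,m')$. Hence
\[
\|U_{(t,m)}z-U_{(t,m')}z\|\ge\|z^{(t,m)}-z^{(t,m')}\|\ge1 .
\]
It follows that $\|U_{(t,m)}-U_t\|\ge\frac12$ for all but at most one $m$. By
\eqref{E13} and the compactness of $S_Z$, we can choose such an $m$ for which
also
\[
\|U_{(t,m)}w\|\ge\|U_tw\|+\|(U_{(t,m)}-U_t)w\|-\tfrac1n\|w\|
\quad\text{for all }w\in Z .
\]

Starting from $t_0=(n)$ and making this choice $n$ times, we obtain a branch
$t_0,t_1,\dots,t_n$. The operators $V_k=U_{t_k}-U_{t_{k-1}}$ satisfy
\[
\|V_k\|\ge\tfrac12\quad\text{and}\quad
\sum_{k=1}^n\|V_kw\|\le(C+1)\|w\|\quad\text{for }w\in Z .
\]
Composing each $V_k$ with a suitable functional of norm one, we get
$g_1,\dots,g_n\in Z^*$ with $\|g_k\|\ge\frac12$ and $\|\sum\vp_kg_k\|\le C+1$
for all signs $\vp_k$. By \eqref{E12}, the norm of $Z^*$ lies between
$\|\cdot\|_1$ and $3\|\cdot\|_1$, where $\|\cdot\|_1$ is the norm of
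$\ell_1^{d_{n+1}}$. The inequalities of Khintchine and Minkowski give
\[
C+1\ge\E\Big\|\sum_{k=1}^n\vp_kg_k\Big\|_1
\ge\frac1{\sqrt2}\Big(\sum_{k=1}^n\|g_k\|_1^2\Big)^{1/2}
\ge\frac{\sqrt n}{6\sqrt2}.
\]
This is false for large $n$, and b) is proved.

Finally, if an automorphism of $\ell_1$ mapped $E$ onto a weak$^*$ closed
subspace, then $X$ would be isomorphic to the dual of a subspace of $c_0$. This
is excluded in both cases.
\end{proof}

\section{Branches and the asymptotic game}

In the game of \cite{OS}, Player~I chooses at step $j$ a finite codimensional
subspace $Y_j$ of $X$, and Player~II answers with $x_j\in S_{Y_j}$. We say that
{\em Player~I wins for $\ell_1$\/} if, for some $C$, she has a strategy which
always makes $(x_j)$ $C$-equivalent to the unit vector basis of $\ell_1$. This
is a coordinate free form of the $\ell_1$ skipped blocking property of Bourgain
and Rosenthal \cite{BR}. It implies the Schur property, so the next result
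strengthens the necessary condition of \cite{K} mentioned in the introduction.

\begin{prop}\label{P2}
If $X$ has property $(\cE)$, then Player~I wins for $\ell_1$.
\end{prop}

\begin{proof}
By Theorem~\ref{T1} there is a filtration $(F_n)$ which satisfies
$(\mathrm W_\lambda)$. Let $\Omega$ be the set of all finite, possibly empty,
sequences $\omega=((m_j,g_j))_{j=1}^k$, where $0=m_0<m_1<\cdots<m_k$ and
$g_j\in\frac12B_{X^*}$ vanishes on $F_{m_{j-1}+1}$. Two sequences belong to the
same node of level $n$ if they contain the same pairs with $m_j\le n$. Put
$\phi(\omega)=\sum_jg_j$.

Among the $g_j$ with $m_j\ge n$, all but the first vanish on $F_{n+1}$. So
$\phi$ satisfies \eqref{E2}. Let $\psi$ be given by $(\mathrm W_\lambda)$, and
let $u=\phi-\psi$. Thus $u$ maps $\Omega$ into $\lambda B_{X^*}$. Write
$\omega_{<j}$ for the first $j-1$ pairs of $\omega$. Since $\omega$ and
$\omega_{<j}$ lie in the same node of level $m_j-1$, \eqref{E3} gives
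\begin{equation}\label{E14}
u(\omega)=u(\omega_{<j})+g_j\quad\text{on }F_{m_j},\qquad 1\le j\le k .
\end{equation}

Player~I records a pair $(m_j,g_j)$ after each step. Suppose that she has done
so for the first $j-1$ steps. She takes for $Y_j$ the common kernel of the
$2^{j-1}$ functionals $u\big(((m_i,\vp_ig_i))_{i<j}\big)$, $\vp_i=\pm1$, and of
a finite subset of $S_{X^*}$ which $2$-norms $F_{m_{j-1}+1}$. The answer
$x_j\in S_{Y_j}$ then satisfies $\dist(x_j,F_{m_{j-1}+1})\ge\frac13$. So she
can choose $g_j\in\frac12B_{X^*}$ vanishing on $F_{m_{j-1}+1}$ with
$g_j(x_j)\ge\frac16$. She also chooses $m_j>m_{j-1}$ with
$\dist(x_j,F_{m_j})\le1/(12(2\lambda+1))$.

Given scalars $a_1,\dots,a_k$ with signs $\vp_1,\dots,\vp_k$, let
$\omega=((m_j,\vp_jg_j))_{j=1}^k$. By \eqref{E14} and the choice of $Y_j$,
\[
\vp_j\,u(\omega)(x_j)\ge\tfrac16-\tfrac1{12}=\tfrac1{12},\qquad j\le k .
\]
Hence $\|\sum a_jx_j\|\ge(12\lambda)^{-1}\sum|a_j|$.
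\end{proof}

By a gliding hump argument Player~I wins for $\ell_1$ in every infinite
dimensional subspace of $\ell_1$. The following example therefore shows that
the martingales in Theorem~\ref{T1} cannot be replaced by branches. It also
shows that property $(\cE)$ does not pass to subspaces.

Let $\Sigma_k$ be the algebra generated by the dyadic intervals of length
$2^{-k}$ in $[0,1]$. The space $(\sum_{k\ge0}L_1(\Sigma_k))_{\ell_1}$ is
isometric to $\ell_1$. Its subspace
\[
D=\Big\{(x_k):\ \sum_{k=0}^\infty x_k=0\text{ in }L_1[0,1]\Big\}
\]
is the $\cL_1$-space of J.~Lindenstrauss \cite{L}.

\begin{example}\label{Ex1}
$D$ fails property $(\cE)$.
\end{example}

\begin{proof}
Let $F_n=\{x\in D:x_k=0\text{ for }k>n\}$. Given $x\in D$, truncate it after
the coordinate $n$ and subtract $\sum_{k\le n}x_k$ from that coordinate. This
gives an element of $F_n$ within $2\sum_{k>n}\|x_k\|_1$ of $x$. So $(F_n)$ is a
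filtration of $D$.

Assume that $D$ has property $(\cE)$. By Theorem~\ref{T1} and Lemma~\ref{L2}
there is $C$ so that, for every $\nu\in\N$, some blocking $G_i=F_{n_i}$ with
$n_i-n_{i-1}\ge\nu$ for all $i$ satisfies $(\mathrm M_C)$. Fix $\nu$ and such a
blocking. For $k\ge0$ let $\iota(k)$ be the least $i$ with $k\le n_i$.

Let $N=2^\nu$. Let $\cI$ be the set of all intervals of integers
\[
I=\{(j-1)2^l+1,\dots,j2^l\}\subset\{1,\dots,N\},\qquad 1\le l\le\nu .
\]
If $\min I=a$ and $|I|=2^l$, let $r_I$ be the Rademacher function with index
$n_{a-1}+l$. Different intervals receive different Rademacher functions. Note
that $r_I$ is $\Sigma_{n_a}$-measurable and orthogonal to
$L_1(\Sigma_{n_{a-1}})$.

Let $x_I\in G_{\max I}$ be the vector whose coordinate $n_i$ equals $-r_I$ for
$i$ in the left half of $I$ and $r_I$ for $i$ in the right half. Its other
coordinates are $0$. Define a linear functional on $\bigcup F_n$ by
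\[
g_I(x)=\frac1{|I|}\sum_k\iota(k)\int_0^1r_Ix_k .
\]
Then $g_I(x_I)=|I|/4$, and $g_J(x_I)=0$ for $J\ne I$.

We claim that
\begin{equation}\label{E15}
\sum_{I\in\cI,\ \max I\ge i}|g_I(x)|\le2\|x\|\quad\text{for }x\in G_{i+1}.
\end{equation}
Since $\sum x_k=0$, we may replace $\iota(k)$ by $\iota(k)-(i+1)$ in the
definition of $g_I(x)$. Then only the coordinates $k$ with
$h=i+1-\iota(k)\ge1$ contribute. Fix such a $k$. If $\int r_Ix_k\ne0$, then
$\min I\le\iota(k)$. If also $\max I\ge i$, then $I$ contains both $\iota(k)$
and $i$, and so $|I|\ge h$. There is at most one such interval of each length
$2^l$. Hence the sum of $h/|I|$ over these intervals is at most $2$, which
proves \eqref{E15}.

Let $(\vp_I)_{I\in\cI}$ be independent random signs, and let $\cP_i$ be
generated by the $\vp_I$ with $\max I\le i$. Put
\[
M=\sum_{I\in\cI}\vp_Ix_I,\qquad \phi=\sum_{I\in\cI}\vp_Ig_I .
\]
Then $M$ is a $(G_i)$-martingale of length $N$. It has $N$ nonzero coordinates,
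each a signed sum of $\nu$ different Rademacher functions. Therefore
\[
\E\|M\|\le N\sqrt\nu,\qquad\text{while}\qquad
\phi(M)=\sum_{I\in\cI}\frac{|I|}4=\frac{N\nu}4 .
\]

Write $M=\sum y_i$ as in \eqref{E4}. The signs $\vp_I$ with $\max I<i$ are
constant on the nodes of level $i-1$, so they contribute nothing to
$\E\,\phi(y_i)$. By \eqref{E15}, $\E\,\phi(y_i)\le2\,\E\|y_i\|$. Summing over
$i$ gives $N\nu/4\le2CN\sqrt\nu$, that is, $\nu\le64C^2$. Since $\nu$ was
arbitrary, we have a contradiction.
\end{proof}

By Theorem~\ref{T2} an $\cL_\infty$-space can have property $(\cE)$, while by
Example~\ref{Ex1} an $\cL_1$-subspace of $\ell_1$ can fail it. We do not know
whether the converse of the Johnson--Zippin theorem holds within the class of
$\cL_1$-spaces.

\begin{prob}
Is every separable infinite dimensional $\cL_1$-space with property $(\cE)$
isomorphic to $\ell_1$?
\end{prob}

\end{document}
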